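# Coarse balanced separators and tree decompositions: controlling the radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that every vertex weighting of a graph $G$ has a balanced separator covered by $k$ balls of radius $r$. We prove three results.

1. If the same holds in every induced subgraph, then $G$ has a tree decomposition whose bags are internally covered by $O(k^8r^4)$ balls of the same radius $r$. Chudnovsky, Codsi and Kaneshiro obtained radius $r$ for $K_{t,t}$-induced-minor-free graphs of bounded clique number. We remove both restrictions.
2. With no further assumption, $G$ has a tree decomposition whose bags are covered by $O(k\log 2k)$ balls of radius $6r$. This improves both parameters in a theorem of Abrishami et al. and answers their question of whether the radius can be independent of $k$.
3. Without the assumption on induced subgraphs, no radius below $2r$ suffices. This disproves a conjecture of Chudnovsky, Codsi and Kaneshiro.

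## 1. Introduction

Graphs are finite and simple, and $k,r$ are positive integers. We write $N^r_G[S]$ for the set of vertices at distance at most $r$ from $S$ in $G$.

A set $B\subseteq V(G)$ is *$(k,r)$-coverable* if $B\subseteq N^r_G[S]$ for some $S$ with $|S|\le k$. It is *internally $(k,r)$-coverable* if it is $(k,r)$-coverable in $G[B]$. A tree decomposition is (internally) $(k,r)$-coverable if all its bags are.

Given $w:V(G)\to\mathbb R_{\ge0}$, a set $B$ is a *balanced separator* for $w$ if every component of $G-B$ has weight at most $w(V(G))/2$. The graph $G$ *admits $(k,r)$-balanced separators* if every $w$ has a $(k,r)$-coverable balanced separator. It is *$(k,r)$-separable* if all its induced subgraphs admit $(k,r)$-balanced separators.

A graph with a $(k,r)$-coverable tree decomposition admits $(k,r)$-balanced separators. For radius $0$, the converse holds up to a constant factor in $k$, by Robertson and Seymour [8]. We study the converse for positive radius.

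### Previous results

The only general result we know that keeps the radius equal to $r$, with a bounded number of balls, is the following.

> **Theorem** (Chudnovsky, Codsi and Kaneshiro [2, Theorem 1.5]). For all $r,t$ there is a polynomial $p_{r,t}$ such that every $(k,r)$-separable, $K_{t,t}$-induced-minor-free graph with clique number less than $s$ has an internally $(p_{r,t}(ks),r)$-coverable tree decomposition.

They conjectured [2, Conjecture 1.3] that every graph admitting $(k,r)$-balanced separators has a $(k',r)$-coverable tree decomposition, where $k'=k'(k,r)$.

Earlier, Chudnovsky and Hickingbotham [3] proved that $(k,1)$-separable graphs with no induced $K_{t,t}$ have internally $(k'(k,t),2)$-coverable tree decompositions. They conjectured that radius $1$ suffices.

For arbitrary graphs, the best result appears in the revised version of [1]. It settles the conjecture made in the original version.

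> **Theorem** (Abrishami, Czyżewska, Kluk, Pilipczuk, Pilipczuk and Rzążewski [1, Theorem 1.1]). For $k\ge2$, every graph admitting $(k,r)$-balanced separators has an $(O(k^2\log k),\,O(rk^2\log k))$-coverable tree decomposition.

They leave open whether the radius can be bounded by a function of $r$ alone, even if the number of balls may be any function of $k$ and $r$.

### New results

All implied constants below are absolute.

**Theorem A.** *Every $(k,r)$-separable graph has an internally $(K,r)$-coverable tree decomposition with $K=O(k^8r^4)$. If the graph is also $K_{t,t}$-induced-minor-free, one can take $K=O(t^6k^5r)$.*

This removes both structural hypotheses from the theorem of [2], and the degree of the polynomial no longer depends on $r$ or $t$. The case $r=1$ proves the conjecture of [3], without excluding a biclique. In particular, a hereditary class has balanced separators dominated by boundedly many vertices if and only if it has tree decompositions whose bags have bounded domination number.

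The next theorem also removes the hypothesis on induced subgraphs.

**Theorem B.** *Every graph admitting $(k,r)$-balanced separators has a tree decomposition that is both $(O(k\log 2k),\,6r)$-coverable and $(O(k^2\log^2 2k),\,5r)$-coverable.*

This answers the question of [1], and improves the number of balls there as well. Some constant-factor loss in the radius is necessary.

**Theorem C.** *For all $r\ge1$ and $d\ge2$ there is a graph with $O(r4^d)$ vertices that admits $(3,r)$-balanced separators but has no $(d-1,\,2r-1)$-coverable tree decomposition.*

Thus Conjecture 1.3 of [2] is false for every $r\ge1$, and the hypothesis on induced subgraphs cannot be dropped from Theorem A.

The three proofs are independent of each other.

## 2. Conventions

We write $N[S]=N^1[S]$ and $N(S)=N[S]\setminus S$. Neighbourhoods and distances without a subscript refer to $G$. A *connected set* is a nonempty vertex set inducing a connected subgraph. We identify components with their vertex sets. Two sets are *anticomplete* if they are disjoint and no edge joins them. An *induced minor* is obtained by deleting vertices and contracting edges.

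A superset of a balanced separator is a balanced separator, so we may always take separators of the form $N^r[S]$ with $|S|\le k$. The set $N^r[S]$ contains a shortest path from each of its vertices to $S$, so it is internally $(|S|,r)$-coverable.

## 3. Proof of Theorem A

As in [2, 3, 8], we decompose the graph recursively while maintaining a set of centres whose balls cover the current boundary. The difficulty is that one ball of a new separator may meet many old balls, which then cannot be discarded.

We group the centres into connected *units*. If some units are far apart in a suitable induced subgraph, a separator lets us discard several of them. Small units that are close can be merged. Large units can be made far apart by adding boundedly many centres, and discarding large units pays for these additions.

### 3.1. Sparsity

Let $F^{(1)}$ be the graph obtained from $F$ by subdividing every edge once. For a positive integer $c$, call $G$ *$c$-sparse* if $|E(F)|\le c|V(F)|$ whenever $F^{(1)}$ is an induced minor of $G$. This property passes to induced subgraphs.

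We use a theorem of Reed and Wood [7]: every graph of average degree at least $|V(J)|+6.291|E(J)|$ contains $J$ as a minor.

**Lemma 3.1.** *Every $(k,r)$-separable graph is $O(kr)$-sparse. Every $K_{t,t}$-induced-minor-free graph is $O(t^2)$-sparse.*

*Proof.* If $J$ is a minor of $F$, then $J^{(1)}$ is an induced minor of $F^{(1)}$. Hence, by the Reed–Wood theorem, a graph with no induced minor $J^{(1)}$ is $O(|V(J)|+|E(J)|)$-sparse. Since $K_{t,t}$ is an induced minor of $K_{t,t}^{(1)}$, the second statement follows.

Let $G$ be $(k,r)$-separable. We first show that every induced minor $G'$ of $G$ admits $(k,r)$-balanced separators. The graph $G'$ arises from an induced subgraph $G_0$ by contracting the parts of a partition into connected sets. Given weights on $G'$, put each weight on one vertex of the corresponding part. Take a balanced separator $N^r_{G_0}[S]$ with $|S|\le k$, and let $S'$ be the image of $S$ in $G'$. Every component of $G'-N^r_{G'}[S']$ lifts to a connected set of the same weight in $G_0-N^r_{G_0}[S]$. So $N^r_{G'}[S']$ is balanced.

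By the existence of bounded-degree expanders (see [6]), there is a graph $J_0$ with $O(k)$ vertices and edges that has no balanced separator of size at most $k$ for the uniform weighting. Obtain $J$ by replacing each edge of $J_0$ with a path of length $r+1$. In $J^{(1)}$ these paths have length $2r+2$.

Every $r$-ball of $J^{(1)}$ is contained in a set consisting of one vertex of $J_0$ and the interiors of the paths incident with it. Deleting $k$ such balls therefore leaves a component containing more than half of $V(J_0)$. So $J^{(1)}$ is not an induced minor of $G$. As $J$ has $O(kr)$ vertices and edges, the first statement follows. ∎

For the rest of this section, $G$ is $(k,r)$-separable and $c$-sparse. Put
$$
\ell=4k+1,\qquad n=7c\ell^2,\qquad p=3c\ell n .
$$

### 3.2. Scattered families

For $W\subseteq Z\subseteq V(G)$, define
$$
G\langle Z,W\rangle=G\big[\,W\cup\big(V(G)\setminus N[Z\setminus W]\big)\big].
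$$
Let $\mathcal W$ be a family of pairwise anticomplete connected subsets of $Z$, with union $W$. We call $\mathcal W$ *scattered in $Z$* if its members are pairwise at distance more than $4r$ in $G\langle Z,W\rangle$.

**Observation 3.2.** *If such a family $\mathcal W$ is not scattered in $Z$, then there is a connected set $Q$ with $|Q|\le4r-1$ that is disjoint from $Z$, is anticomplete to $Z\setminus W$, and has neighbours in at least two members of $\mathcal W$.*

*Proof.* Take a shortest path in $G\langle Z,W\rangle$ among those joining two distinct members of $\mathcal W$. Its interior is nonempty and avoids $W$, so it also avoids $N[Z\setminus W]$. Let $Q$ be this interior. ∎

**Lemma 3.3.** *Let $\mathcal W$ be scattered in $Z$, with $|\mathcal W|=\ell$ and union $W$. There is a set $S$ of at most $k$ vertices of $G\langle Z,W\rangle$ with the following property. For every component $C$ of $G-N^r[Z\cup S]$, there are $k+1$ members of $\mathcal W$ whose union $R$ is disjoint from $S$ and satisfies*
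$$
N(C)\subseteq N^r[(Z\cup S)\setminus R].
$$

*Proof.* Let $H=G\langle Z,W\rangle$, and mark one vertex in each member of $\mathcal W$. Since $H$ is an induced subgraph of $G$, there is $S\subseteq V(H)$ with $|S|\le k$ such that every component of $H-N^r_H[S]$ contains at most $2k$ marked vertices.

Let $C$ be a component of $G-N^r[Z\cup S]$. It avoids $N[Z]$ and $N^r_H[S]$, so it lies in a component $C^*$ of $H-N^r_H[S]$. Each vertex of $S$ is within $H$-distance $2r$ of at most one member of $\mathcal W$. Hence we can choose $\ell-k-2k=k+1$ members $A$ such that $\operatorname{dist}_H(A,S)>2r$ and the marked vertex of $A$ is not in $C^*$. Let $R$ be their union. It is disjoint from $S$.

Suppose that some $v\in N(C)$ is not in $N^r[(Z\cup S)\setminus R]$. Since $v\in N^r[Z\cup S]$, there is a path $P$ in $G$ of length at most $r$ from one of the chosen members $A$ to $v$.

If $P$ has a vertex $z\notin V(H)$, then $z\in N[Z\setminus W]$, and $z$ is not the first vertex of $P$. Thus $\operatorname{dist}(v,Z\setminus W)\le(r-1)+1=r$, contrary to the choice of $v$.

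So $P$ lies in $H$. As $\operatorname{dist}_H(A,S)>2r$, the connected set $A\cup V(P)$ avoids $N^r_H[S]$. It contains $v$, which has a neighbour in $C$. Hence $A\subseteq C^*$, a contradiction. ∎

The next lemma produces scattered families. Its counting step is the sampling argument of Clarkson and Shor [4].

**Lemma 3.4.** *Let $X\subseteq V(G)$, and let $\mathcal Y$ be a family of $n$ pairwise anticomplete connected subsets of $X$, with union $Y$. There are $D\subseteq V(G)\setminus X$ and $\mathcal W\subseteq\mathcal Y$ such that:*

- *$D$ is anticomplete to $X\setminus Y$;*
- *$G[D]$ has at most $p$ components, each with at most $4r-1$ vertices;*
- *$|\mathcal W|=\ell$, and $\mathcal W$ is scattered in $X\cup D$.*

*Proof.* The *trace* of a set $Q\subseteq V(G)\setminus X$ is the set of members of $\mathcal Y$ in which $Q$ has a neighbour. Call $Q$ a *connector* if it is connected, has at most $4r-1$ vertices, is anticomplete to $X\setminus Y$, and has a trace of size between $2$ and $\ell$.

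Take a maximal family $\mathcal Q$ of pairwise anticomplete connectors whose traces pairwise share at most one member. Let $D$ be its union. Let $F$ be the graph on $\mathcal Y$ in which two members are adjacent if they lie in the trace of a common $Q\in\mathcal Q$. Each edge of $F$ comes from exactly one $Q$, so $|\mathcal Q|\le|E(F)|$.

Select each member of $\mathcal Y$ independently with probability $1/\ell$. Keep those $Q\in\mathcal Q$ whose trace has exactly two selected members. Let $F'$ be the graph on the selected members whose edges are these pairs. Contracting each selected member and each kept connector, and deleting all other vertices, gives $(F')^{(1)}$. Hence $|E(F')|\le c|V(F')|$.

Each edge of $F$ belongs to $F'$ with probability at least
$$
\ell^{-2}(1-1/\ell)^{\ell-2}\ge\frac1{3\ell^2}.
$$
Taking expectations gives $|E(F)|/(3\ell^2)\le cn/\ell$. Thus $|\mathcal Q|\le|E(F)|\le p$.

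The average degree of $F$ is at most $6c\ell$, and $n/(6c\ell+1)\ge\ell$. By Turán's theorem, $F$ has an independent set $\mathcal W$ of size $\ell$.

Suppose that $\mathcal W$ is not scattered in $X\cup D$. Observation 3.2 gives a connector $Q$ that is anticomplete to $D$ and whose trace is contained in $\mathcal W$. The trace of each member of $\mathcal Q$ is a clique of $F$, so it contains at most one member of $\mathcal W$. Thus $Q$ can be added to $\mathcal Q$, contradicting maximality. ∎

### 3.3. The decomposition

Put
$$
a=\lceil8rp/k\rceil,\qquad b=\ell a+4r,\qquad \Phi_0=2(\ell+n)(b+4r),
$$
$$
K=\Phi_0+4r+1+4rp+k .
$$
Then $n=O(ck^2)$, $p=O(c^2k^3)$, $b=O(c^2k^3r)$ and $K=O(c^3k^5r)$.

A *configuration* is a pair $(X_1,X_2)$ of disjoint vertex sets such that every component of $G[X_1]$ and every component of $G[X_2]$ has at most $b$ vertices. These components are its *units*. Edges between $X_1$ and $X_2$ are allowed. The *potential* of the configuration is
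$$
\Phi=\sum_{A\text{ a unit}}(|A|+4r).
$$

**Proposition 3.5.** *Let $G$ be $(k,r)$-separable and $c$-sparse. Let $(X_1,X_2)$ be a configuration with $\Phi\le\Phi_0+4r+1$, and put $X=X_1\cup X_2$. Then $G$ has an internally $(K,r)$-coverable tree decomposition with a bag containing $N^r[X]$.*

Theorem A follows by taking the empty configuration and applying Lemma 3.1.

*Proof.* We use induction on the pair $\big(|V(G)\setminus N^r[X]|,\ \Phi\big)$, ordered lexicographically. If $N^r[X]=V(G)$, one bag suffices, since $|X|\le\Phi\le K$. So assume that $N^r[X]\ne V(G)$.

If $\Phi\le\Phi_0$, add a vertex outside $N^r[X]$ to $X_1$. It forms a new unit, so the potential grows by $4r+1$. The first induction parameter decreases, and we are done.

We may therefore assume that $\Phi>\Phi_0$. There are then more than $2(\ell+n)$ units. By symmetry, assume that $X_1$ has more than $\ell+n$ units. Call a unit *small* if it has at most $a$ vertices, and *large* otherwise.

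**Finding a scattered family.** We find a set $D$ and a family $\mathcal W$ of $\ell$ units of $X_1$ that is scattered in $X\cup D$.

*Case 1: $X_1$ has at least $\ell$ small units.* Let $\mathcal W$ consist of $\ell$ of them. Suppose that $\mathcal W$ is not scattered in $X$. Take $Q$ from Observation 3.2 and add it to $X_1$. This merges at least two members of $\mathcal W$ into one unit of size at most $\ell a+4r-1\le b$, and changes no other unit. The potential changes by at most $(4r-1)-4r<0$, and the first induction parameter does not increase. So we are done by induction.

Hence we may assume that $\mathcal W$ is scattered in $X$. Put $D=\varnothing$.

*Case 2: $X_1$ has fewer than $\ell$ small units.* Apply Lemma 3.4 to $X$ and a family of $n$ large units of $X_1$, obtaining $D$ and $\mathcal W$.

In both cases $D$ is disjoint from $X$ and anticomplete to $X_2$.

**Discarding units.** Let $W$ be the union of $\mathcal W$. Apply Lemma 3.3 with $Z=X\cup D$ to obtain $S$, and put
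$$
B=N^r[X\cup D\cup S].
$$
Since $|X\cup D\cup S|\le\Phi+4rp+k\le K$, the set $B$ is internally $(K,r)$-coverable.

For a component $C$ of $G-B$, let $R$ be given by Lemma 3.3, and consider the pair
$$
\big(X_1\setminus R,\ \ X_2\cup D\cup(S\setminus W)\big).
$$
Its union is $X_C=(X\cup D\cup S)\setminus R$, so $N(C)\subseteq N^r[X_C]$.

Because $S$ lies in $G\langle X\cup D,W\rangle$, the set $S\setminus W$ is disjoint from $X\cup D$ and anticomplete to $X_2\cup D$. The pair is therefore a configuration. It is obtained from $(X_1,X_2)$ by removing $k+1$ members of $\mathcal W$ and adding, as new units, the components of $G[D]$ and of $G[S\setminus W]$. The new units have at most $\max(4r,k)\le b$ vertices each.

In Case 1, the potential changes by at most
$$
k(4r+1)-(k+1)(4r+1)<0 .
$$
In Case 2, the components of $G[D]$ contribute at most $8rp\le ka$, so the change is at most
$$
ka+k(4r+1)-(k+1)(a+1+4r)<0 .
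$$

Let $G_C=G[C\cup N^r[X_C]]$. This graph is $(k,r)$-separable and $c$-sparse, and $N^r_{G_C}[X_C]=N^r_G[X_C]$. The vertices of $G_C$ outside this set form $C$, which is a subset of $V(G)\setminus N^r[X]$. By induction, $G_C$ has an internally $(K,r)$-coverable tree decomposition with a bag containing $N^r[X_C]$.

Create a node with bag $B$, and join it to that bag for every component $C$. Every edge of $G$ lies in $G[B]$ or in some $G_C$. Moreover, $V(G_C)\cap B=N^r[X_C]$, and distinct graphs $G_C$ intersect only inside $B$. The result is the required tree decomposition. ∎

## 4. Proof of Theorem B

We construct a decreasing sequence of connected sets. Alongside it we build a *skeleton* $L_1\cup L_2\cup\cdots$ that stays close to their boundaries. This is a coarse variant, with several strands, of Gyárfás's path argument [5].

Nonconsecutive layers $L_i$ are far apart, so a separator meets only a few layers. Whole intervals of layers are then cut off together, and the boundary vertices near such an interval are covered by balls around the separator. The radius of these balls depends only on the distance to the skeleton, so it does not grow when the operation is repeated.

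### 4.1. Setup

Let $G$ admit $(k,r)$-balanced separators. Let $q$ be the least positive integer with $2^q>(4kq+1)^2$, and put $m=kq$. Then $m=O(k\log2k)$.

Call a vertex set *cheap* if it is both $(6m,6r)$-coverable and $(3m(4m+3),5r)$-coverable. Subsets of cheap sets are cheap.

Call a connected set $C$ *good* if $G[N[C]]$ has a tree decomposition with cheap bags, one of which contains $N(C)$. Otherwise call it *bad*. It suffices to prove that every component of $G$ is good.

**Lemma 4.1.** *Let $C$ be bad, let $U\subseteq V(G)$, and suppose that $B=N(C)\cup(U\cap C)$ is cheap. Then some component $C'$ of $G[C\setminus U]$ is bad. It satisfies $N(C')\subseteq B$.*

*Proof.* Every component $C'$ of $G[C\setminus U]$ satisfies $N(C')\subseteq B$. Suppose that all of them are good. Join a new node with bag $B$ to a bag containing $N(C')$ in each of their decompositions. This shows that $C$ is good, a contradiction. ∎

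**Lemma 4.2.** *Let $W$ be a component of $G-N^r[S]$. If $u\notin W$, $v\in N[W]$ and $\operatorname{dist}(u,v)\le\rho$, then $v\in N^{\rho+r}[S]$.*

*Proof.* A shortest path from $v$ to $u$ meets $N(W)$, and $N(W)\subseteq N^r[S]$. ∎

**Lemma 4.3.** *Let $C$ be a connected set, let $y\in C$, and let $\varnothing\ne C'\subseteq C$. There is a connected set $P\subseteq N^{2r}[C]$ that contains $y$ and meets $C'$, such that $N^{4r}[P]\cap C'$ is $(2,5r)$-coverable.*

*Proof.* Follow a path in $G[C]$ from $y$ to $C'$ until its first vertex $z$ with $\operatorname{dist}(z,C')\le4r$. Then follow a shortest path $Q$ in $G$ from $z$ to $C'$. Let $P$ be the set of vertices visited.

The path $Q$ has length at most $4r$ and both ends in $C$, so $P\subseteq N^{2r}[C]$. The vertices visited before $z$ are at distance more than $4r$ from $C'$. Hence $N^{4r}[P]\cap C'\subseteq N^{4r}[V(Q)]$. Finally, two balls of radius $r$ cover $V(Q)$. ∎

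### 4.2. The invariant

Suppose that a component $C_0$ of $G$ is bad. Put $C_{-1}=C_0$ and $X_0=\varnothing$. We construct an infinite sequence of bad sets
$$
C_0\supsetneq C_1\supsetneq C_2\supsetneq\cdots,
$$
which is impossible in a finite graph.

With each $C_i$, $i\ge1$, we construct a *layer* $L_i\subseteq V(G)$ and a set $X_i$ of *tips*. For an interval $I$ of indices, write $L_I=\bigcup_{i\in I}L_i$. At stage $t\ge0$ we require the following.

**(I1)** For $1\le i\le t$, we have $X_i\subseteq C_{i-1}$, $|X_i|\le m$ and $X_{i-1}\cup X_i\subseteq L_i$. Every component of $G[L_i]$ meets $X_i$.

**(I2)** For $1\le i\le t$, we have $L_i\subseteq N^{2r}[C_{i-2}]$ and $N^{4r}[L_i]\cap C_i=\varnothing$.

**(I3)** There are a partition $\mathcal I$ of $\{1,\dots,t\}$ into at most $4m+2$ nonempty intervals, and sets $Z_I$ of at most $3m$ vertices for $I\in\mathcal I$, such that
$$
N(C_t)\subseteq\bigcup_{I\in\mathcal I}\big(N^{4r}[L_I]\cap N^{5r}[Z_I]\big).
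$$

**(I4)** The set $N(C_t)$ is $(3m,6r)$-coverable.

These conditions hold at stage $0$, since $N(C_0)=\varnothing$. Assume that they hold at stage $t$. We record three consequences.

**(a)** *If $|Z|\le3m$, then $N(C_t)\cup N^{5r}[Z]$ is cheap.* This follows from (I3) and (I4).

**(b)** *For $I\in\mathcal I$, every component of $G[L_I]$ meets $X_{\max I}$.* By (I1), each vertex of $L_i$ is joined within $L_i$ to $X_i$, and $X_i\subseteq L_{i+1}$ when $i<t$. Iterate this up to $\max I$.

**(c)** *Every ball of radius $r$ meets $L_i$ for at most two indices $i\le t$.* If $i+2\le j\le t$, then (I2) gives $L_j\subseteq N^{2r}[C_i]$ and $\operatorname{dist}(L_i,C_i)>4r$. Hence $\operatorname{dist}(L_i,L_j)>2r$.

### 4.3. From stage $t$ to stage $t+1$

**Step 1: cutting off the marked vertices.** Choose $y_0\in C_t$, and mark the set
$$
Y=\{y_0\}\cup\bigcup_{I\in\mathcal I}\big(X_{\max I}\cup Z_I\big).
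$$
Then $X_t\subseteq Y$, and $|Y|\le1+4m(4m+2)=(4m+1)^2<2^q$.

For $j=0,\dots,q$, we find a set $S_j$ of at most $jk$ vertices, a component $W_j$ of $G-N^r[S_j]$, and a bad set $D_j\subseteq C_t\cap W_j$, such that
$$
|Y\cap W_j|\le2^{-j}|Y|,\qquad N(D_j)\subseteq N(C_t)\cup\big(C_t\cap N^r[S_j]\big).
$$
Start with $S_0=\varnothing$, $W_0=C_0$ and $D_0=C_t$.

For $j<q$, choose $T$ with $|T|\le k$ such that $N^r[T]$ is a balanced separator of $G$ for the indicator function of $Y\cap W_j$. Put $S_{j+1}=S_j\cup T$. By (a), Lemma 4.1 applies to $D_j$ with $U=N^r[S_{j+1}]$. It gives a bad set $D_{j+1}$ with the required boundary. Let $W_{j+1}$ be the component of $G-N^r[S_{j+1}]$ containing $D_{j+1}$. It lies both in $W_j$ and in a component of $G-N^r[T]$, so $|Y\cap W_{j+1}|\le|Y\cap W_j|/2$.

Write $S=S_q$, $W=W_q$ and $C'=D_q$. We have
$$
|S|\le m,\qquad Y\cap W=\varnothing,\qquad N(C')\subseteq N(C_t)\cup\big(C_t\cap N^r[S]\big). \tag{1}
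$$
Since $y_0\notin W$, we also have $C'\subsetneq C_t$.

**Step 2: the new layer.** Let $S'=S\cap N^r[C_{t-1}]$. Define $L_{t+1}$ as the union of the following connected sets.

1. For each $x\in X_t$, follow a path in $G[C_{t-1}]$ from $x$ to $C'$, stopping just before it first enters $W$. This is possible because $x\notin W$ and $C'\subseteq W$. The last vertex lies in $C_{t-1}\cap N(W)$, so it is within distance $r$ of some $s\in S'$. Continue along a shortest path to $s$, and take all the vertices visited.
2. For each $s\in S'$, take a shortest path from $s$ to $C_{t-1}$. Let $y_s$ be its end in $C_{t-1}$.
3. For each $s\in S'$, take the set $P_s$ given by Lemma 4.3 for $C_{t-1}$, $y_s$ and $C'$. Choose $x_s\in P_s\cap C'$.

Put $X_{t+1}=\{x_s:s\in S'\}$. Within $L_{t+1}$, every vertex is joined to some $s\in S'$, and hence to $x_s$. Thus (I1) holds for $i=t+1$. All three kinds of sets lie in $N^{2r}[C_{t-1}]$, which is the first part of (I2).

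The sets of the first two kinds avoid $W$. By Lemma 4.2, every vertex of $C'$ within distance $4r$ of one of them lies in $N^{5r}[S]$. Each set $N^{4r}[P_s]\cap C'$ is $(2,5r)$-coverable. Hence there is a set $Z\supseteq S$ with $|Z|\le3m$ such that
$$
N^{4r}[L_{t+1}]\cap C'\subseteq N^{5r}[Z]. \tag{2}
$$

**Step 3: the next bad set.** By (1), (2) and (a), Lemma 4.1 applies to $C'$ with $U=N^{4r}[L_{t+1}]$. Let $C_{t+1}$ be the resulting bad set. Then $C_{t+1}\subsetneq C_t$, and the second part of (I2) holds.

Every vertex of $N(C_{t+1})\setminus N(C_t)$ lies in $C_t\cap N^r[S]$ or in $C'\cap N^{4r}[L_{t+1}]$. The first of these sets is contained in $N^r[S']$, and $S'\subseteq L_{t+1}\cap Z$. Together with (2), this gives
$$
N(C_{t+1})\setminus N(C_t)\subseteq N^{4r}[L_{t+1}]\cap N^{5r}[Z]. \tag{3}
$$
Since $C_{t+1}\subseteq W$, we also have
$$
N(C_{t+1})\subseteq N[W]. \tag{4}
$$

**Step 4: verifying (I4).** Let $v\in N(C_{t+1})\cap N(C_t)$. By (I3) at stage $t$, the vertex $v$ is within distance $5r$ of some $Z_I$. This set is contained in $Y$, so it avoids $W$. By (4) and Lemma 4.2, $v\in N^{6r}[S]$. With (3), we obtain $N(C_{t+1})\subseteq N^{6r}[Z]$.

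**Step 5: verifying (I3).** Call $I\in\mathcal I$ *hit* if $L_I$ meets $N^r[S]$. By (c), at most $2m$ intervals are hit.

Suppose that $I$ is not hit. By (b), each component of $G[L_I]$ is a connected set in $G-N^r[S]$ that contains a vertex of $Y$. Hence $L_I\cap W=\varnothing$. By (4) and Lemma 4.2,
$$
N(C_{t+1})\cap N^{4r}[L_I]\subseteq N^{5r}[S]. \tag{5}
$$

Define a partition of $\{1,\dots,t+1\}$ as follows.

- Keep each hit interval $I$, with its set $Z_I$.
- Merge each maximal run of consecutive intervals that are not hit into one interval $J$, and put $Z_J=S$.
- Add the interval $\{t+1\}$, with the set $Z$.

There are at most $2m+(2m+1)+1=4m+2$ intervals. The inclusion required in (I3) holds for $N(C_{t+1})\setminus N(C_t)$ by (3). It holds for $N(C_{t+1})\cap N(C_t)$ by (5) and (I3) at stage $t$.

All four conditions now hold at stage $t+1$, so the construction continues forever. This contradiction shows that every component of $G$ is good. Thus $G$ has a tree decomposition with cheap bags, which proves Theorem B. ∎

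## 5. Proof of Theorem C

We use the standard set system that separates fractional from integral set cover (see [9, Chapter 13]). Let $\Omega=\mathbb F_2^d\setminus\{0\}$, and for $u\in\Omega$ put
$$
A_u=\{x\in\Omega:\langle u,x\rangle=1\}.
$$
By elementary linear algebra:

- each $x\in\Omega$ lies in more than half of the sets $A_u$;
- any two elements of $\Omega$ lie in a common $A_u$;
- no $d-1$ of the sets $A_u$ cover $\Omega$.

Take a vertex $h$, vertices $s_u$ for $u\in\Omega$, and *terminals* $v_x$ for $x\in\Omega$. Form $G$ by adding the following internally disjoint paths, which we call *threads*:

- a thread of length $r$ from $h$ to each $s_u$;
- a thread of length $r$ from $s_u$ to $v_x$ whenever $x\in A_u$;
- a *long* thread of length $4r+1$ between every two terminals.

The graph has $O(r4^d)$ vertices.

**Balanced separators.** Let $w$ be a weighting. We may assume that its total weight is $1$. If the interior of some thread has weight more than $1/2$, then its two ends and a weighted median of its interior form a balanced separator of size three. So assume that no thread has such an interior.

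Choose $u,u'\in\Omega$ independently and uniformly. Call $v_x$ *missed* if $x\notin A_u\cup A_{u'}$. Each terminal is missed with probability less than $1/4$. Let $M$ consist of the missed terminals and the interiors of the threads incident with them. Each vertex lies in $M$ with probability less than $1/2$, so we can fix $u,u'$ with $w(M)\le1/2$.

The set $N^r[\{h,s_u,s_{u'}\}]$ contains every end of a thread, except possibly the missed terminals. After its deletion, every component lies in $M$ or in the interior of one thread. It is therefore a balanced separator.

**Tree decompositions.** Let $B_x$ consist of $v_x$ and the first $2r$ interior vertices of each long thread starting at $v_x$. The sets $B_x$ are connected, and every two of them are joined by an edge. By the Helly property for subtrees of a tree, every tree decomposition of $G$ has a bag meeting all of them.

For each $z\in\Omega$, the vertex $h$ and all terminals other than $v_z$ are at distance at least $2r$ from $B_z$. Consider a ball of radius $2r-1$ with centre $y$.

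- Suppose that $y$ lies on a thread incident with $s_u$. Every path from $y$ to a set $B_z$ contains $h$ or a terminal $v_x$ with $x\in A_u$. So the ball meets $B_z$ only if $z\in A_u$.
- Otherwise $y$ lies on a long thread, say between $v_x$ and $v_{x'}$. Then the ball meets $B_z$ only if $z\in\{x,x'\}$, and this pair lies in some $A_u$.

In both cases, the indices $z$ for which the ball meets $B_z$ lie in a single set $A_u$. Covering a bag that meets every $B_z$ therefore takes at least $d$ balls of radius $2r-1$. ∎

## 6. Remaining questions

Theorems B and C show that the best radius factor for arbitrary graphs lies between $2$ and $5$. We do not determine its value. We also leave open whether $O(k)$ balls of radius $O(r)$ suffice in Theorem B, and whether the number of balls in Theorem A can be made independent of $r$.

## References

[1] T. Abrishami, J. Czyżewska, K. Kluk, Ma. Pilipczuk, Mi. Pilipczuk and P. Rzążewski. *On coarse tree decompositions and coarse balanced separators.* arXiv:2502.20182, revised version.

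[2] M. Chudnovsky, J. Codsi and C. Kaneshiro. *Coarse balanced separators in biclique-induced-minor-free graphs.* arXiv:2606.14974, 2026.

[3] M. Chudnovsky and R. Hickingbotham. *Coarse balanced separators and tree-decompositions.* arXiv:2505.06550, 2025.

[4] K. L. Clarkson and P. W. Shor. Applications of random sampling in computational geometry, II. *Discrete Comput. Geom.* 4 (1989), 387–421.

[5] A. Gyárfás. Problems from the world surrounding perfect graphs. *Zastos. Mat.* 19 (1987), 413–441.

[6] S. Hoory, N. Linial and A. Wigderson. Expander graphs and their applications. *Bull. Amer. Math. Soc.* 43 (2006), 439–561.

[7] B. Reed and D. R. Wood. Forcing a sparse minor. *Combin. Probab. Comput.* 25 (2016), 300–322.

[8] N. Robertson and P. D. Seymour. Graph minors. II. Algorithmic aspects of tree-width. *J. Algorithms* 7 (1986), 309–322.

[9] V. V. Vazirani. *Approximation Algorithms.* Springer, 2001.
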